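\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{step}{Step}
\newtheorem*{thmA}{Main Theorem}
\newtheorem*{corA}{Corollary}

\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\len}{len}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{On entropy of pure mixing maps on Peano continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Peano continuum other than a finite graph. We find all values of the topological entropy of pure mixing (mixing, but not exact) maps of $X$. They fill $(0,\infty]$ if $X$ contains a free interval and $[0,\infty]$ otherwise, and each of them is attained by a map with dense periodic points. Kwietniak, Oprocha and Tomaszewski obtained this for the Gehman dendrite. It follows that every dendrite other than a tree carries transitive maps of arbitrarily small entropy, which answers a question of Baldwin. It also follows that there are mixing dendrite maps with dense periodic points and zero entropy, which answers a question of Kwietniak and Wierzbowski. Graphs turn out to be the only Peano continua on which low entropy forces a mixing map to be exact.
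\end{abstract}

\maketitle

\section{Introduction}
The topology of a space can force a map with strong recurrence properties to have large topological entropy. For instance, a transitive map of a tree with $n$ endpoints has entropy at least $\log(2)/n$, see \cite{ABLM}. One would like to know all restrictions of this kind, and so we ask: \emph{for a given continuum and a given dynamical property, which numbers occur as entropies of maps with that property?} We answer this question for pure mixing maps, that is, mixing maps which are not exact, on every Peano continuum that is not a graph. Definitions are collected in the next section.

Pure mixing maps are singled out by a paradox. Although
\[
\text{exactness}\implies\text{mixing}\implies\text{transitivity},
\]
it may take more entropy to be pure mixing than to be exact. Hara\'nczyk and Kwietniak \cite{HK} found that on the interval the infimum of the entropy is $\log(3)/2$ for pure mixing maps and only $\log(2)/2$ for exact ones. Together with Oprocha, they proved that on each graph the entropy of pure mixing maps is bounded away from zero \cite{HKO}. In contrast, Kwietniak, Oprocha and Tomaszewski \cite{KOT} realised every value in $(0,\infty]$ by a pure mixing map of the Gehman dendrite. They suggested that the same should be possible on all dendrites with infinitely many endpoints. Karasov\'a, Kowalewski and Oprocha \cite{KKO} then showed that every Peano continuum has a pure mixing map with dense periodic points, without prescribing its entropy.

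Small entropy has been difficult to obtain even for transitive maps of dendrites. In 2001 Baldwin \cite{Baldwin} asked whether the infimum of the entropy of transitive maps is zero on every dendrite that is not a tree. \v{S}pitalsk\'y \cite{Sp2} proved this, with exact maps, for dendrites in which no subtree contains all free arcs. He also treated some other rectifiable curves \cite{Sp1}. Zero entropy itself is impossible on a dendrite with a free interval \cite{DSS}. On the Wa\.zewski dendrite, Byszewski, Falniowski and Kwietniak \cite{BFK} modified an example of Hoehn and Mouron \cite{HM} to get a weakly mixing map of zero entropy. That map is not mixing and has only one periodic point. Kwietniak and Wierzbowski \cite{KW} asked whether a dendrite map of zero entropy can be mixing and have dense periodic points.

Our result needs no assumption on the dimension or on the local structure of the space.

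\begin{thmA}[Theorem \ref{thm:main} below]
Let $X$ be a Peano continuum that is not a graph. The set of entropies of pure mixing maps of $X$ equals $(0,\infty]$ if $X$ contains a free interval, and $[0,\infty]$ if it does not. Each of these values is attained by a pure mixing map with dense periodic points.
\end{thmA}

For graphs we have the lower bounds from \cite{ABLM,HKO} quoted above, Theorem \ref{thm:DSS} below, and the fact that every graph other than a tree has transitive maps of arbitrarily small entropy \cite{ARR}. Combining these with the Main Theorem gives three characterisations.

\begin{corA}
Let $X$ be a Peano continuum.
\begin{enumerate}
\item The entropy of pure mixing maps of $X$ is bounded away from zero if and only if $X$ is a graph.
\item The entropy of transitive maps of $X$ is bounded away from zero if and only if $X$ is a tree.
\item There is a mixing map of $X$ with dense periodic points and zero entropy if and only if $X$ has no free interval.
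\end{enumerate}
\end{corA}

By (1), the entropy paradox is confined to graphs. Item (2) answers Baldwin's question. Item (3), applied to any dendrite with dense branch points, answers the question from \cite{KW}. The Main Theorem has no analogue for exact maps: on a disc with an arc attached, every exact map has infinite entropy (Proposition \ref{prop:exact}).

Several ideas in the proof have earlier sources. Maps of a Peano continuum that factor through a simpler space are used in \cite{KKO}, where that space is the interval. Pushing a dense family of trees towards a fixed point is the mechanism behind \cite{HM,BFK}. Lowering the entropy by a long passage through terminal arcs is familiar from \cite{ABLM,Sp2}. Backward invariant sets serve as obstructions to exactness in \cite{HKO,KOT}.

\section{Preliminaries}
\subsection{Peano continua and dendrites}
All maps are continuous. A \emph{Peano continuum} is a compact, connected and locally connected metric space with more than one point. A \emph{graph} is a continuum which is a finite union of arcs meeting only at their ends. A \emph{dendrite} is a Peano continuum containing no simple closed curve, and a \emph{tree} is a graph which is a dendrite. The \emph{vertices} of a tree are its endpoints and branch points. A \emph{free interval} is an open set homeomorphic to $(0,1)$. A family of sets is \emph{null} if for each $\delta>0$ only finitely many of its members have diameter greater than $\delta$.

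We need the following facts. Our general reference is \cite{Nadler}.
\begin{itemize}
\item[(P1)] A Peano continuum is an image of $[0,1]$. It has a compatible \emph{convex} metric, in which any two points are joined by a geodesic arc \cite{Bing}. In particular, nearby points are joined by small arcs. By adding arcs one at a time, we can include the union of an arc and a finite set in a tree.
\item[(P2)] A nondegenerate subcontinuum of a Peano continuum is a Peano continuum if its boundary is countable. Indeed, a continuum that is not locally connected fails to be connected im kleinen at uncountably many points \cite[Chapter V]{Nadler}.
\item[(P3)] In a Peano continuum, any family of disjoint connected open sets, each with at most two boundary points, is null. Indeed, a member of diameter greater than $\delta$ contains a point at distance at least $\delta/5$ from its boundary, and in a convex metric such points from different members are $\delta/5$-separated.
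\item[(P4)] A map from a Polish space onto an uncountable metric space is injective on some Cantor set \cite[\S36]{Kuratowski}.
\end{itemize}

Let $D$ be a dendrite with a convex metric. We write $[x,y]$ for the unique, possibly degenerate, arc from $x$ to $y$. It is a geodesic, and it lies in every ball containing $x$ and $y$. The point dividing it in a given ratio depends continuously on $x$, $y$ and the ratio. For a subcontinuum $R\subseteq D$, the \emph{first point retraction} $D\to R$ sends each point to the nearest point of $R$. Dendrites are absolute retracts. A dense connected subset of $D$ contains all points of $D$ other than endpoints. An inverse limit of dendrites with monotone bonding maps is a dendrite. See \cite[Chapter X]{Nadler}.

\subsection{Notions from topological dynamics}
A map $f\colon X\to X$ of a compact metric space is \emph{transitive} if for all nonempty open $U,V$ we have $f^n(U)\cap V\ne\emptyset$ for some $n\ge1$. It is \emph{mixing} if this holds for all large $n$, and \emph{totally transitive} if all its iterates are transitive. It is \emph{exact} if every nonempty open set is mapped onto $X$ by some iterate. Transitivity, total transitivity, mixing and density of periodic points pass to factors.

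The topological entropy $h(f)$ is the supremum of the entropies of ergodic invariant measures \cite{Walters}. Ergodic measures with an atom have zero entropy. We also use the horseshoe estimate: if each of $k$ disjoint nonempty compact sets is mapped by $f^n$ over the union of them all, then $h(f)\ge\log(k)/n$.

The next result is due to Dirb\'ak, Snoha and \v{S}pitalsk\'y.

\begin{theorem}[{\cite[Theorem C and the remarks after it]{DSS}}]\label{thm:DSS}
Let $f$ be a transitive map of a continuum with a free interval, not conjugate to an irrational rotation of the circle. Then $f$ has positive entropy and dense periodic points. If $f$ is totally transitive, then it is mixing.
\end{theorem}

Spaces of maps carry the uniform topology. The following observation is known, compare \cite{GW}.

\begin{lemma}\label{lem:Gdelta}
For a compact metric space $X$ and $\alpha\in[0,\infty]$, the maps $f\colon X\to X$ with $h(f)\le\alpha$ form a $G_\delta$ set.
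\end{lemma}
\begin{proof}
For a finite open cover $\mathcal U$, let $N_n(f)$ be the least size of a subcover of $\bigvee_{i<n}f^{-i}\mathcal U$. Such a subcover can be shrunk to a closed cover, so the same words still give a cover after a small change of $f$. Thus $N_n$ is upper semicontinuous, and so is $h(f,\mathcal U)=\inf_n\frac1n\log N_n(f)$. Take covers $\mathcal U_j$ with mesh tending to $0$. Then $h(f)\le\alpha$ if and only if $h(f,\mathcal U_j)<\alpha+1/k$ for all $j$ and $k$.
\end{proof}

\subsection{Entropy of Markov maps}
Let $R$ be a tree with a convex metric. A map $u\colon R\to R$ is \emph{linear} on $[x,y]$ if it runs through $[u(x),u(y)]$ at constant speed, possibly zero. Let $P$ be a finite set containing the vertices of $R$. The closures of the components of $R\setminus P$ are the \emph{basic intervals}. We call $u$ a \emph{$P$-Markov} map if $u(P)\subseteq P$ and $u$ is linear on every basic interval. In this case $h(u)=\log\max\{1,s\}$, where $s$ is the spectral radius of the matrix recording which basic intervals cover which; see \cite[Section 4.4]{ALM} and, for trees, \cite{ABLM,Baldwin}. For $\lambda>1$ this has two consequences.
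\begin{itemize}
\item[(M1)] Suppose that the basic intervals have positive weights, and that for each basic interval $I$ the total weight of those in $u(I)$ is at most $\lambda$ times the weight of $I$. Then $h(u)\le\log\lambda$.
\item[(M2)] If $h(u)<\log\lambda$, then $\sum_n\lambda^{-n}\len(u^n|_I)<\infty$ for each basic interval $I$. Here $\len$ is the length of a path.
\end{itemize}

For infinite transition graphs we use one half of Gurevich's variational principle.

\begin{theorem}[\cite{Gurevich}]\label{thm:Gurevich}
Let $\Gamma$ be a countable, strongly connected directed graph, possibly with multiple edges. Let $c_n$ be the number of closed paths of length $n$ at a fixed vertex. Every shift-invariant Borel probability measure on the space of infinite edge paths in $\Gamma$ has entropy at most $\limsup_n\frac1n\log c_n$.
\end{theorem}

\section{Main Theorem}

The proof depends on whether $X$ is a countable union of arcs.

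If it is not, we map a dendrite $D$ onto $X$ by a map $\gamma$ which is one-to-one over a dense union $S$ of trees. We look for our map in the form $\gamma\circ\pi$, where $\pi\colon X\to D$. Outside $S$ there is room for a sequence of Cantor sets converging to a point $p\in S$, and on these we fix $\pi$ once and for all. The first Cantor set carries the required entropy $\alpha$. The others provide every point with a backward orbit converging to $p$, and carry no invariant measure. The rest of $X$, apart from a countable set, is sent into $S$, where each orbit falls into one tree. The entropy of such a map is easy to compute, however complicated $X$ may be.

These maps are not transitive, so we perturb them. An orbit starting in a given open set is led close to $p$ and then switched to one of the backward orbits. If there is no free interval, this can be done outside $S$ and costs no entropy. Otherwise we do it on a larger tree, and the cost is small because the new orbit spends a long time near $p$. Lemma \ref{lem:Gdelta} carries the entropy bound to the limit.

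If $X$ is a countable union of arcs, then free intervals are dense, and we can split off a sequence of arcs converging to a point. We define a countable Markov map that moves each of these arcs over the preceding one. The other intervals are sent far down the sequence, which keeps the entropy small. One point in each arc cannot be reached from the rest of the space, which prevents exactness. Finally, we add folds on a single interval until the entropy equals $\alpha$.

\begin{theorem}\label{thm:main}
Let $X$ be a Peano continuum that is not a graph and let $\alpha\in[0,\infty]$. If $\alpha>0$ or $X$ has no free interval, then there is a pure mixing map $f\colon X\to X$ with dense periodic points and $h(f)=\alpha$. If $X$ has a free interval, then every mixing map of $X$ has positive entropy.
\end{theorem}

\begin{proof}
The last sentence follows from Theorem \ref{thm:DSS}. The construction is organised in steps and claims. \emph{In Steps \ref{step:dendrite}--\ref{step:free} we assume that $X$ is not a countable union of arcs.}

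\begin{step}\label{step:dendrite}
Construction of a dendrite over $X$.
\end{step}

Give $X$ a convex metric $\rho$ of diameter $1$. By compactness, there is $p\in X$ such that no neighbourhood of $p$ is covered by countably many arcs.

\begin{claim}\label{cl:dendrite}
There are a dendrite $D$, a surjection $\gamma\colon D\to X$, and sets $T_0\subseteq T_1\subseteq\dots\subseteq D$ with dense union $S$, such that $T_0$ is a single point of $\gamma^{-1}(p)$, the other $T_n$ are trees, and
\begin{enumerate}
\item[(a)] $\gamma^{-1}(\gamma(x))=\{x\}$ for every $x\in S$;
\item[(b)] if $X$ has no free interval, then each $T_n$ is nowhere dense in $D$.
\end{enumerate}
\end{claim}
\begin{proof}[Proof of Claim \ref{cl:dendrite}]
Put $Q_0=\{p\}$. Suppose that $Q_n\subseteq X$ is defined and is $4^{-n}$-dense, meaning that $\dist(x,Q_n)\le4^{-n}$ for all $x\in X$. Choose a finite $4^{-n-1}$-dense set $W$. For each point of $W$ in turn, follow a shortest geodesic from it to $Q_n$ until it first meets the set built so far, and add this arc. We obtain a tree $Q_{n+1}\supseteq Q_n\cup W$. Along each added arc the distance to $Q_n$ decreases at unit speed. Hence the first point retraction $s_n\colon Q_{n+1}\to Q_n$ satisfies
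\begin{equation}\label{eq:sn}
\rho(x,s_n(x))=\dist(x,Q_n)\le4^{-n}.
\end{equation}

If $X$ has no free interval and $n\ge1$, we choose $W$ more carefully. Take finitely many intervals, open in $Q_n$, such that every arc in $Q_n$ of diameter at least $1/n$ contains one of them. Such an interval $J$ is not open in $X$. Hence there is $x\notin Q_n$, close to a point of $J$, all of whose nearest points in $Q_n$ lie in $J$. We include $x$ in $W$, and then $s_n(x)\in J$ by \eqref{eq:sn}.

Let $D$ be the inverse limit of $(Q_n,s_n)$. Let $T_n$ consist of the threads $x=(x_m)$ that are constant for $m\ge n$, and put $\gamma(x)=\lim_m x_m$. By \eqref{eq:sn} we have $\rho(x_m,\gamma(x))\le2\cdot4^{-m}$, so $\gamma$ is continuous. It maps $T_n$ homeomorphically onto $Q_n$, hence it is onto. The union of the $T_n$ is dense in $D$.

Suppose that $\gamma(x)=y\in Q_n$. For $m\ge n$, formula \eqref{eq:sn} gives $\rho(x_m,x_{m+1})\le\rho(x_{m+1},y)$, so $\rho(x_m,y)\le2\rho(x_{m+1},y)$. Therefore
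\[
\rho(x_m,y)\le2^j\rho(x_{m+j},y)\le2^{j+1}4^{-m-j}\quad\text{for all }j.
\]
Thus $x_m=y$ for $m\ge n$, which proves (a).

In the situation of (b), every arc in $T_m$ contains a point at which an arc of $T_{n+1}$ leaves $T_n$, for some $n\ge m$. So $T_m$ has empty interior.
\end{proof}

The map $\gamma$ is closed, so by (a) it embeds $S$ in $X$. From now on we regard $S$ as a subspace of both $D$ and $X$. Thus $\gamma$ is the identity on $S$, we have $\gamma^{-1}(S)=S$, and $T_0=\{p\}$. Fix a convex metric $d$ on $D$. By a \emph{subtree} we mean a tree that contains $p$ and lies in some $T_n$. Subtrees carry the metric $d$. For $\pi\colon X\to D$ we put
\[
f_\pi=\gamma\circ\pi\colon X\to X,\qquad g_\pi=\pi\circ\gamma\colon D\to D.
\]
Then $f_\pi$ is a factor of $g_\pi$ via $\gamma$.

\begin{step}
Construction of a space of non-exact maps with entropy $\alpha$.
\end{step}

Let $O\subseteq X$ be an open neighbourhood of $p$. The $G_\delta$ set $\gamma^{-1}(O)\setminus S$ is mapped by $\gamma$ onto $O\setminus S$, which is uncountable by the choice of $p$. By (P4), the set $O\setminus S$ contains a Cantor set over which $\gamma$ has a continuous section. So we can choose numbers $2=\delta_0>\delta_1>\dots$ tending to $0$, and such Cantor sets
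\[
C_k\subseteq\{x\in X\setminus S:\delta_{k+1}<\rho(x,p)<\delta_k\},\qquad k\ge0.
\]
Put $C=\{p\}\cup\bigcup_kC_k$ and $A_k=\{x\in X:\delta_{k+1}\le\rho(x,p)\le\delta_k\}$. Note that $A_k\cap C=C_k$.

We define $\varphi\colon C\to D$ as follows. Set $\varphi(p)=p$. For $k\ge0$ let $\varphi$ map $C_{k+1}$ onto the compact set $\gamma^{-1}(A_k)$. On $C_0$ use the section to choose $\varphi$ so that $\gamma\circ\varphi$ is a map of $C_0$ onto itself with entropy $\alpha$. As a model one can take the identity, a $\beta$-shift, or the full shift over a Cantor alphabet. The map $\varphi$ is continuous at $p$ because $\gamma^{-1}(p)=\{p\}$.

Every $e_0\in D\setminus\{p\}$ lies in some $\gamma^{-1}(A_k)$. Hence there are points $e_i\in D$ with
\begin{equation}\label{eq:chain}
\gamma(e_i)\in C_{k+i},\qquad\varphi(\gamma(e_i))=e_{i-1}\qquad(i\ge1).
\end{equation}
We call $(e_i)$ a \emph{backward chain} of $e_0$. The points $e_1,e_2,\dots$ are distinct and converge to $p$. They lie outside $S$, so they are endpoints of $D$.

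Fix a closed set $K\subseteq X\setminus C$ with nonempty interior, and let
\[
\cM=\{\pi\colon X\to D\ :\ \pi|_C=\varphi,\ h(f_\pi)\le\alpha,\ f_\pi^n(K)\ne X\text{ for all }n\ge1\}.
\]
Each condition $f_\pi^n(K)\neq X$ is open. By Lemma \ref{lem:Gdelta}, the set $\cM$ is $G_\delta$ in the space of all maps $X\to D$, so it is completely metrisable. For $\pi\in\cM$ the map $f_\pi$ is not exact, and $h(f_\pi)=\alpha$ because of the subsystem $C_0$. It remains to find $\pi\in\cM$ such that $f_\pi$ is mixing and has dense periodic points.

A \emph{frame} is a compact set $F$ with $C\subseteq F\subseteq X$ such that $F\setminus C$ is countable and $F\cap S=\{p\}$. Given a frame $F$ and a subtree $R$, we call $\pi\colon X\to D$ \emph{$(F,R)$-admissible} if
\[
\pi|_C=\varphi,\quad\pi(X\setminus F)\subseteq S,\quad\pi(R)\subseteq R,\quad\pi(T_n)\subseteq R\cup T_{n-1}\ \ (n\ge1).
\]

\begin{claim}\label{cl:member}
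If $\pi$ is $(F,R)$-admissible and $h(\pi|_R)\le\alpha$, then $\pi\in\cM$.
\end{claim}
\begin{proof}[Proof of Claim \ref{cl:member}]
Write $f=f_\pi$. We have $f(S)\subseteq S$, so $f^n(K)\subseteq S\cup f^n(F\setminus C)$. As $X\setminus S$ is uncountable, $f^n(K)\ne X$.

Let $\mu$ be a nonatomic ergodic measure for $f$. Every point of $S$ eventually enters the invariant set $R$. So if $\mu(S)>0$, then $\mu(R)=1$. If $\mu(S)=0$, then $\mu(X\setminus F)\le\mu(f^{-1}(S))=0$, and almost every orbit stays in $C\setminus\{p\}$. Since $f(C_{k+1})\cap C=C_k$, such an orbit enters the invariant set $C_0$, so $\mu(C_0)=1$. In both cases the entropy of $\mu$ is at most $\alpha$.
\end{proof}

\begin{claim}\label{cl:extend}
Let $F$ be a frame and $R$ a subtree. Every map $\psi\colon F\cup R\to D$ with $\psi|_C=\varphi$ and $\psi(R)\subseteq R$ has an $(F,R)$-admissible extension $\pi'$. If $R$ is $\epsilon$-dense in $D$ and $\pi\colon X\to D$ satisfies $d(\pi,\psi)\le\epsilon$ on $F\cup R$, then we can have $d(\pi,\pi')\le2\epsilon$ on $X$.
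\end{claim}
\begin{proof}[Proof of Claim \ref{cl:extend}]
Extend $\psi$ to a map $\Phi\colon X\to D$. If $\pi$ is given, replace $\Phi(x)$ by the point of $[\pi(x),\Phi(x)]$ at distance $\min\{\epsilon,d(\pi(x),\Phi(x))\}$ from $\pi(x)$. Then $\Phi$ still extends $\psi$, and $d(\pi,\Phi)\le\epsilon$.

For an integer $n\ge0$ let $r_n\colon D\to R\cup T_n$ be the first point retraction. As $t$ runs through $[n,n+1]$, let $r_t(y)$ move at constant speed from $r_n(y)$ to $r_{n+1}(y)$. Then $r_t(y)$ is continuous in $(t,y)$, and
\begin{equation}\label{eq:rt}
r_t(y)\in R\cup T_{\lceil t\rceil},\qquad d(y,r_t(y))\le\dist(y,R\cup T_{\lfloor t\rfloor}).
\end{equation}
For $x\in X\setminus F$ let $a(x)>0$ and $b_n(x)$ be the $\rho$-distances from $x$ to $F$ and to $T_n$. Put
\[
t(x)=\sum_{n=1}^\infty\left(1-\frac{na(x)}{\max\{na(x),b_n(x)\}}\right).
\]
The $n$-th term lies in $[0,1]$, and vanishes if $na(x)\ge1$ or $x\in T_n$. So the sum is locally finite, $t$ is continuous, and $t\le n-1$ on $T_n\setminus\{p\}$. As $x$ approaches a point of $F\setminus\{p\}$, each term tends to $1$, so $t(x)\to\infty$.

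Set $\pi'=\psi$ on $F$, and $\pi'(x)=r_{t(x)}(\Phi(x))$ for $x\notin F$. By \eqref{eq:rt}, we have $d(\pi'(x),\Phi(x))\to0$ as $x$ approaches a point of $F\setminus\{p\}$. The same holds as $x\to p$, because then $\Phi(x)\to p\in R$. Hence $\pi'$ is continuous. It also follows from \eqref{eq:rt} that $\pi'=\psi$ on $R$, that $\pi'$ is admissible, and that $d(\pi',\Phi)\le\epsilon$ when $R$ is $\epsilon$-dense.
\end{proof}

\begin{step}
Construction of $f$ when $X$ has no free interval.
\end{step}

Call $(\pi,F)$ a \emph{nilpotent pair} if $F$ is a frame, $\pi|_C=\varphi$, $\pi(X\setminus F)\subseteq S$, and $\pi(T_n)\subseteq T_{n-1}$ for all $n\ge1$. Then $\pi\in\cM$ by Claim \ref{cl:member} with $R=T_1$. Claim \ref{cl:extend}, applied with $F=C$, $R=T_1$ and $\psi(T_1)=\{p\}$, shows that a nilpotent pair $(\pi_0,C)$ exists.

\begin{claim}\label{cl:nilpotent}
Let $(\pi,F)$ be a nilpotent pair, let $U\subseteq D$ be nonempty and open, and let $\epsilon>0$. There is a nilpotent pair $(\pi',F')$ with $F'\supseteq F$, $\pi'|_F=\pi|_F$ and $d(\pi,\pi')\le2\epsilon$ which has the following property. If $\sigma\colon X\to D$ agrees with $\pi'$ on $F'$, then $g_\sigma$ has a periodic point in $U$, and each nonempty open subset of $D$ meets $g_\sigma^n(U)$ for all large $n$.
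\end{claim}
\begin{proof}[Proof of Claim \ref{cl:nilpotent}]
By a \emph{convergent sequence} we mean here a set homeomorphic to $\{0,1,1/2,1/3,\dots\}$. Let $z_1,z_2,\dots$ be dense in $D\setminus\{p\}$, and let $(e^j_i)_i$ be a backward chain of $z_j$. By \eqref{eq:chain} we have $\gamma(e^j_n)\in\bigcup_{k\ge n}C_k$. Therefore
\[
Z=\{p\}\cup\{e^j_n:1\le j\le n\}
\]
is a convergent sequence with limit $p$.

Take $y_0\in U\cap S$, put $y_i=g_\pi^i(y_0)$, and fix $m$ with $y_m=p$. For $0\le i\le m+1$ choose an open neighbourhood $O_i\subseteq D$ of $y_i$ of diameter less than $\epsilon$, so that $O_0\subseteq U$ and $g_\pi(O_i)\subseteq O_{i+1}$ for $i\le m$.

The set $S$ is dense in $D$, and it is meagre by Claim \ref{cl:dendrite}(b). A fibre of $\gamma$, or the preimage of a frame, is closed and contains at most one point of $S$, so it is nowhere dense. Thus, for any frame $H$, the $G_\delta$ set $O_i\setminus(S\cup\gamma^{-1}(H))$ has uncountable image under $\gamma$, by Baire's theorem. Using (P4), we choose successively convergent sequences $Z_i\subseteq O_i$ for $0\le i\le m$, on which $\gamma$ is injective, such that the sets $\gamma(Z_i)$ are disjoint from each other and from $S\cup F$. Then $F'=F\cup\gamma(Z_0\cup\dots\cup Z_m)$ is a frame.

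Pick an isolated point $x$ of $Z_0$ and a point $x'\in O_{m+1}$ from a backward chain of $x$. The set $Z_{m+1}=(Z\cap O_{m+1})\cup\{x'\}$ is a convergent sequence in which $x'$ is isolated. Choose homeomorphisms $\theta_i\colon Z_i\to Z_{i+1}$, $0\le i\le m$, whose composition sends $x$ to $x'$. Take $N\ge1$ such that $T_N$ is $\epsilon$-dense in $D$. Define $\psi$ on $F'\cup T_N$ by $\psi=\pi$ on $F\cup T_N$ and $\psi\circ\gamma=\theta_i$ on $Z_i$. Then $d(\psi,\pi)\le\epsilon$. Claim \ref{cl:extend} with $R=T_N$ gives an extension $\pi'$ with $d(\pi,\pi')\le2\epsilon$, and $(\pi',F')$ is a nilpotent pair.

If $\sigma$ agrees with $\pi'$ on $F'$, then $g_\sigma^{m+1}(Z_0)=Z_{m+1}$ and $g_\sigma^{m+1}(x)=x'$. So $x$ is periodic. For each $j$ and all large $n$ we have $e^j_n\in Z_{m+1}$, and hence $z_j\in g_\sigma^{m+1+n}(U)$.
\end{proof}

Fix a complete metric on $\cM$ and a countable base $U_1,U_2,\dots$ of nonempty open subsets of $D$. Starting with $(\pi_0,C)$, apply Claim \ref{cl:nilpotent} to $U_1,U_2,\dots$ in turn to get pairs $(\pi_j,F_j)$. At the $j$-th stage take $\epsilon$ so small that $\pi_j$ is within $2^{-j}$ of $\pi_{j-1}$ in the complete metric. The limit $\pi\in\cM$ agrees with $\pi_j$ on $F_j$ for each $j$. Hence $g_\pi$ is mixing and has dense periodic points, and the same is true of its factor $f_\pi$.

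\begin{step}\label{step:free}
Construction of $f$ when $X$ has a free interval.
\end{step}

Now $\alpha>0$. For a map $u\colon R\to R$ of a subtree, the \emph{basin} $\cB(u)$ is the set of points that are eventually mapped to $p$. We call $u$ \emph{tame} if it equals $p$ on a neighbourhood of $p$ and is $P$-Markov for some $P$ with $p\in P\subseteq\cB(u)$. Points of the basin have finite orbits. So we may add the orbits of finitely many of them to $P$, and in checking tameness we need not verify that $u(P)\subseteq P$.

\begin{claim}\label{cl:basin}
The basin of a tame map $u$ is dense.
\end{claim}
\begin{proof}[Proof of Claim \ref{cl:basin}]
Suppose that an arc $J$ misses the basin. Then each $u^n(J)$ misses $P$, so it lies inside a basic interval $I_n$ on which $u$ is injective, and $I_{n+1}\subseteq u(I_n)$. On passing from $n$ to $n+1$, the ratio of lengths $|u^n(J)|/|I_n|\le1$ is multiplied by $|u(I_n)|/|I_{n+1}|\ge1$. This factor takes finitely many values, so it equals $1$ for all large $n$. For such $n$ the two ends of $I_n$ have different images under every iterate. This is impossible, as both lie in the basin.
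\end{proof}

Let $\cC$ be the set of maps $\pi$ which are $(C,R)$-admissible for some subtree $R$ such that $\pi|_R$ is tame and $h(\pi|_R)<\alpha$. We have $\cC\subseteq\cM$ by Claim \ref{cl:member}. Claim \ref{cl:extend}, applied with $R=T_1$ and $\psi(T_1)=\{p\}$, shows that $\cC\ne\emptyset$.

\begin{claim}\label{cl:approx}
Let $\pi\in\cC$ with the subtree $R$, and let $T_N\supseteq R$. Suppose that $Z\subseteq T_N$ has no accumulation point other than $p$. Then $\pi|_{T_N}$ is a uniform limit of tame maps $u\colon T_N\to T_N$ with $h(u)=h(\pi|_R)$ and $Z\subseteq\cB(u)$.
\end{claim}
\begin{proof}[Proof of Claim \ref{cl:approx}]
Put $R_n=R\cup T_n$ for $0\le n\le N$. Add to $Z$ the point $p$ and the vertices of all these trees. We prove the assertion for $R_n$ and $Z\cap R_n$ by induction on $n$.

Let $P$ witness the tameness of $\pi|_R$. Only finitely many points $z\in Z\cap R$ lie outside $\cB(\pi|_R)$, and they are not in $P$. Surround them by short disjoint arcs in $R\setminus P$ which contain no other points of $Z$ and have their ends in the basin. Inside the arc around $z$ choose a point $z'$ of the basin. Let $\theta$ be the homeomorphism of $R$ which is the identity outside these arcs, sends each $z'$ to $z$, and is linear on both sides of $z'$. Put $u=\theta\circ\pi\circ\theta^{-1}$. Its basin is $\theta(\cB(\pi|_R))$, which contains $Z\cap R$. Let $P'\subseteq\cB(\pi|_R)$ be the finite set consisting of $P$, the break points of $\theta$, and the preimages of these break points under $\pi|_R$. Then $u$ is linear between the points of $\theta(P')$, so it is tame. It is close to $\pi|_R$ if the arcs are short. This settles the case $n=0$.

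Suppose that $u$ has been found on $R_{n-1}$. The closure of $R_n\setminus R_{n-1}$ meets $R_{n-1}$ in finitely many points, all in $Z$. Let $\eta>0$ be so small that $u=p$ within distance $2\eta$ of $p$. Divide that closure into arcs shorter than $\eta$. Among the division points include its points in $R_{n-1}$, the vertices of $R_n$ in it, and its points of $Z$ at distance at least $\eta$ from $p$. For a division point $x\notin R_{n-1}$ put $u(x)=p$ if $d(x,p)<2\eta$. Otherwise use Claim \ref{cl:basin} to choose $u(x)$ in the basin of $u|_{R_{n-1}}$, within $\eta$ of $\pi(x)\in R_{n-1}$. Extend $u$ linearly over the arcs.

The extension is tame, and it equals $p$ within distance $\eta$ of $p$. So its basin contains $Z\cap R_n$. Its entropy is unchanged, since $u(R_n)\subseteq R_{n-1}$. By the uniform continuity of $\pi$ and the convexity of balls, the distance from $u$ to $\pi$ has grown by an amount that tends to $0$ with $\eta$.
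\end{proof}

\begin{claim}\label{cl:connect}
Let $\pi\in\cC$, let $U,V\subseteq D$ be nonempty and open, and let $\epsilon>0$. For every sufficiently large $n$ there is $\pi'\in\cC$ with $d(\pi,\pi')\le6\epsilon$ and $g_{\pi'}^n(U)\cap V\ne\emptyset$.
\end{claim}
\begin{proof}[Proof of Claim \ref{cl:connect}]
Write $g=g_\pi$, and note that $g=\pi$ on $S$. Take $T=T_N$ so large that it contains the subtree of $\pi$, meets $U$ and $V$, and the first point retraction $r\colon D\to T$ satisfies
\begin{equation}\label{eq:r}
d(x,r(x))<\epsilon,\qquad d(g(x),g(r(x)))<\epsilon\qquad(x\in D).
\end{equation}
Choose $e_0\in V\cap T\setminus\{p\}$ and a backward chain $(e_i)$ of $e_0$. The points $a_i=r(e_i)$ converge to $p$. Claim \ref{cl:approx} gives a tame map $u\colon T\to T$ with $d(u,g)<\epsilon$ on $T$, with $h(u)<\alpha$, and with all $a_i$ in its basin. Enlarge its Markov set $P$ so that it contains the finitely many $a_i$ with $u(a_i)\ne p$. Then
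\[
P^*=P\cup\{a_i:i\ge0\}
\]
is a countable, compact, $u$-invariant subset of $\cB(u)$.

\emph{From $U$ to a point near $p$.}
Take $y_0\in U\cap\cB(u)$, and let $y_0,\dots,y_m=p$ be the distinct points of its $u$-orbit. Choose disjoint open balls $O_i$ of $T$, centred at $y_i$ and of diameter less than $\epsilon$, such that $O_0\subseteq U$, $u(O_i)\subseteq O_{i+1}$ for $i<m$, and $u(O_m)=\{p\}$. Choose successively $x_i\in O_i\setminus P^*$ outside the finite orbits of $x_0,\dots,x_{i-1}$. Then $u^j(x_i)\ne x_l$ for all $i,l$ and all $j\ge1$. Since $u^{m+1}(O_i)=\{p\}$, sufficiently short arcs $J_i\subseteq O_i\setminus P^*$ with midpoints $x_i$ satisfy
\begin{equation}\label{eq:indep}
u^j(J_i)\cap J_l=\emptyset\qquad(j\ge1,\ 0\le i,l\le m).
\end{equation}

Let $v\colon T\to T$ agree with $u$ except inside $J_0,\dots,J_{m-1}$. For $i<m$ let $v(x_i)=x_{i+1}$, and let $v$ be linear on both halves of $J_i$. We still have $v(O_i)\subseteq O_{i+1}$ for $i<m$, and $v(O_m)=\{p\}$. So $d(u,v)<\epsilon$, and all $J_i$ lie in $\cB(v)\setminus\{p\}$. As $v=u$ on $P^*$, the map $v$ is tame. Every $v$-invariant measure vanishes on the arcs $J_i$, and hence $h(v)\le h(u)$.

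Fix $\lambda>1$ with $h(v)<\log\lambda<\alpha$. For an arc $A\subseteq T$ put
\[
\ell(A)=\sum_{j=0}^\infty\lambda^{-j}\len(v^j|_A).
\]
By (M2) the series converges uniformly in $A$. So $\ell$ is finite, additive, positive on nondegenerate arcs, and tends to $0$ with the diameter of the arc. The path $v|_{[x,y]}$ runs from $v(x)$ to $v(y)$, so $\len(v^j|_{[v(x),v(y)]})\le\len(v^{j+1}|_{[x,y]})$. Therefore
\begin{equation}\label{eq:ell}
\ell([v(x),v(y)])\le\lambda\,\ell([x,y]).
\end{equation}
Define numbers $w_i$ by
\begin{equation}\label{eq:w}
w_0=0,\qquad\lambda w_i=w_{i-1}+\ell([v(a_i),a_{i-1}])+2^{-i}\quad(i\ge1).
\end{equation}
Both $a_i$ and $v(a_i)$ tend to $p$, and $\lambda>1$, so $w_i\to0$.

\emph{From a point near $p$ to $V$.}
Let $L$ be a large integer. Nothing chosen so far depends on $L$. For $1\le i\le L$, the endpoint $e_i$ lies outside the union of $T$ and the arcs $[a_j,e_j]$ with $j\le L$, $j\ne i$. Choose an arc $H_i\subseteq[a_i,e_i]\setminus\{e_i\}$ that misses this union, and let $t_i\in S$ be its end nearer to $e_i$. Put $t_0=e_0$. Then
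\[
R'=T\cup[a_1,t_1]\cup\dots\cup[a_L,t_L]
\]
is a subtree, and the $H_i$ are disjoint terminal arcs of $R'$ containing no branch point of $R'$. Define $\psi\colon R'\to R'$ to be $v\circ r$, with two exceptions:
\begin{itemize}
\item each half of $J_m$ is mapped linearly onto $[p,t_L]$, with $\psi(x_m)=t_L$;
\item each $H_i$ is mapped linearly onto $[v(a_i),t_{i-1}]$, with $\psi(t_i)=t_{i-1}$.
\end{itemize}
This map is continuous, and it has the orbit
\begin{equation}\label{eq:orbit}
x_0\mapsto\dots\mapsto x_m\mapsto t_L\mapsto\dots\mapsto t_1\mapsto t_0=a_0\in V\cap P^*.
\end{equation}

Consider the points of $P$, the points $a_0,\dots,a_L$, the vertices of $R'$, the ends of the $H_i$, and the ends and midpoints of the $J_i$. The ends of the $J_i$ follow their $u$-orbits, by \eqref{eq:indep}. Each of the other points either occurs in \eqref{eq:orbit} or is mapped into $P^*$, where $\psi=u$. Let $P'$ be the union of the $\psi$-orbits of all these points. We see that $\psi$ is a tame $P'$-Markov map, and that the arcs $H_i$ and the two halves of $J_m$ are basic intervals.

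\emph{The entropy of $\psi$.}
Give each basic interval $I\subseteq T$ the weight $\ell(I)$, and give $H_i$ the weight $w_i$. The remaining basic intervals are collapsed by $\psi$. Give them positive weights with sum at most $2^{-L}$. By \eqref{eq:w}, the arc
\[
\psi(H_i)=[v(a_i),a_{i-1}]\cup[a_{i-1},t_{i-1}]
\]
has weight at most $\lambda w_i$. The image of either half of $J_m$ has weight at most $\ell([p,a_L])+2^{-L}+w_L$. This tends to $0$ as $L\to\infty$, whereas the weights of the halves do not depend on $L$. To all other basic intervals in $T$ we apply \eqref{eq:ell}. By (M1), we get $h(\psi)\le\log\lambda<\alpha$ for all large $L$.

\emph{The distance from $\psi$ to $g$.}
Where $\psi=v\circ r$, we have $d(\psi,g)<3\epsilon$ by \eqref{eq:r} and the choice of $u$ and $v$. If $x\in J_m$, then $g(x)$ is within $\epsilon$ of $u(x)=p$, and so is $\psi(x)$ for large $L$. Finally, let $x\in H_i$. The point $v(a_i)=u(a_i)$ is within $\epsilon$ of $g(a_i)$, and
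\[
d(t_{i-1},g(a_i))\le d(t_{i-1},e_{i-1})+d(g(e_i),g(a_i))<2\epsilon.
\]
So $\psi(x)$ is within $2\epsilon$ of $g(a_i)=g(r(x))$, and within $3\epsilon$ of $g(x)$.

Extend $\psi$ to $C\cup R'$ by $\varphi$. Claim \ref{cl:extend} gives an extension $\pi'\in\cC$ with $d(\pi,\pi')\le6\epsilon$. By \eqref{eq:orbit}, it has the required property for $n=m+1+L$.
\end{proof}

The closure of $\cC$ in $\cM$ is nonempty and completely metrisable. Let $U,V$ be nonempty members of a countable base of $D$, and let $k\ge1$. The maps $\pi$ such that $g_\pi^{kn}(U)\cap V\ne\emptyset$ for some $n\ge1$ form an open subset of this closure, which is dense by Claim \ref{cl:connect}. By Baire's theorem, there is $\pi\in\cM$ for which $g_\pi$, and hence $f_\pi$, is totally transitive. By Theorem \ref{thm:DSS}, the map $f_\pi$ is mixing and has dense periodic points.

\medskip
\emph{In the remaining steps we assume that $X$ is a countable union of arcs}, and we discard the notation introduced above. By Baire's theorem, every nonempty open subset of $X$ has a nonempty open subset lying in an arc, so it contains a free interval. In particular, $\alpha>0$.

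\begin{step}
Splitting off a sequence of arcs.
\end{step}

\begin{claim}\label{cl:split}
There are a Peano continuum $Y\subseteq X$, a number $\kappa\in\{1,2\}$, and disjoint arcs $B_1,B_2,\dots$ converging to a point $p\in Y\setminus\bigcup_kB_k$, such that $X=Y\cup\bigcup_kB_k$ and each $Y\cap B_k$ consists of exactly $\kappa$ ends of $B_k$.
\end{claim}
\begin{proof}[Proof of Claim \ref{cl:split}]
Let $W\subseteq X$ be a nondegenerate subcontinuum which has finite boundary $\partial W$ and is not a graph. It is a Peano continuum by (P2). Each arc of $X$ meets $W$ in a set with finitely many components, so $W$ is a union of arcs $\Lambda_1,\Lambda_2,\dots$. We first show the following.
\begin{itemize}
\item[($*$)] There are an arc $B\subseteq W\setminus\partial W$ and an open set $G$, obtained from $B$ by deleting one or both ends, such that $W\setminus G$ is connected.
\end{itemize}

Suppose not. Let $T\subseteq W$ be a tree containing $\partial W$. Then $T\ne W$. By a \emph{branch} we mean a nondegenerate continuum in $W\setminus T$ whose boundary in $W$ is one point.

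Every proper subcontinuum $M$ of $W$ containing $T$ is disjoint from some branch. Indeed, take an arc $B$ inside a free interval in $W\setminus M$, and let $G$ be $B$ without its ends. Then $W\setminus G$ is disconnected. It has two components, one at each end of $B$, and the one that misses $M$ is a branch.

Let $H$ be a branch with boundary point $b$. It is a Peano continuum by (P2). It is not a tree, for otherwise a short arc at an endpoint of $H$ other than $b$ would satisfy ($*$). An arc of $W$ can enter or leave $H$ only through $b$, so $\Lambda_n\cap H$ is an arc, a point, or empty. Hence there is a tree $T'\subsetneq H$ containing $b$ and $\Lambda_n\cap H$. Applying the previous paragraph to $M=(W\setminus H)\cup T'$, we find a branch in $H\setminus\Lambda_n$. In this way we obtain a decreasing sequence of branches whose nonempty intersection misses every $\Lambda_n$. This contradiction proves ($*$).

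Start with $W_0=X$. Apply ($*$) to $W_{k-1}$ to get $B_k$ and $G_k$, and put $W_k=W_{k-1}\setminus G_k$. The boundary of $W_k$ is $\bigcup_{j\le k}(B_j\setminus G_j)$, so the arcs $B_k$ are disjoint. The continuum $W_k$ is neither a point nor a graph, since $X$ is not a graph. Thus the process never stops.

By (P3), $\diam B_k\to0$. Pass to a subsequence of arcs that converge to a point $p$ lying in none of them, and for which $B_k\setminus G_k$ has the same number $\kappa$ of points. Let $Y$ be $X$ without the corresponding sets $G_k$. The set $Y$ is closed. It is connected, being the union of the continuum $\bigcap_kW_k$ and of the discarded arcs, each of which meets that continuum. Its boundary is countably infinite, so it is a Peano continuum by (P2).
\end{proof}

If $\kappa=1$, put $L_k=B_k$. If $\kappa=2$, cut $B_k$ at an interior point into two arcs $L_{2k-1}$ and $L_{2k}$. In both cases $L_k$ has one end $b_k\in Y$ and another end $q_k\notin Y$. Choose points $b_k=b_{k,0},b_{k,1},\dots$ of $L_k$ that converge strictly monotonically to $q_k$. Let $J_{k,i}\subseteq L_k$ be the open interval between $b_{k,i}$ and $b_{k,i+1}$.

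Next we choose intervals in $Y$. Take a maximal family of disjoint open subsets of $X$ contained in $Y$, each of which is an arc without its ends. The boundary of $Y$ is countable, so the interior of $Y$ is dense in $Y$. Hence so is the union of the family. In each of these arcs choose a Cantor set containing both ends, and let $\cI_0$ be the family of all gaps of these Cantor sets. It is countably infinite, it is null by (P3), and its union is dense in $Y$.

The closed set $E=Y\setminus\bigcup\cI_0$ contains $p$, all $b_k$, and the ends of all members of $\cI_0$. Every neighbourhood of a point $x\in E$ contains a member of $\cI_0$. This is clear if $x$ lies in one of the Cantor sets. Otherwise every neighbourhood of $x$ meets infinitely many members of the maximal family, and we apply (P3).

Let $\cI$ consist of $\cI_0$ and all $J_{k,i}$. This is a family of disjoint free intervals with dense union in $X$. We identify the closure of each of them with $[0,1]$, which gives meaning to the word ``affine''.

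\begin{step}
Construction of a countable Markov map.
\end{step}

Let $\beta\colon[0,1]\to X$ be a path with ends outside $\bigcup\cI$. A \emph{crossing} of $I\in\cI$ is a component of $\beta^{-1}(I)$ that is mapped affinely onto $I$. By uniform continuity, $\beta$ crosses each $I$ finitely many times. We call $\beta$ \emph{straight} if every component of every $\beta^{-1}(I)$ is a crossing. We call it \emph{regular} if, in addition, the union of all crossings is dense in $[0,1]$.

\begin{claim}\label{cl:paths}
There are regular paths $\sigma_0,\sigma_1,\dots$ in $Y$, with diameters tending to $0$, such that $\sigma_0$ is a loop at $p$ crossing every member of $\cI_0$, and $\sigma_k$ leads from $p$ to $b_k$ for $k\ge1$.
\end{claim}
\begin{proof}[Proof of Claim \ref{cl:paths}]
We first find straight paths. An arc in $Y$ with ends in $E$ contains each member of $\cI_0$ that it meets, so it has a straight parametrisation. Together with (P1), this deals with $k\ge1$.

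For $k=0$ take a loop $\beta$ at $p$ with image $Y$. On each component of each $\beta^{-1}(I)$, replace $\beta$ by a crossing if the two ends of the component have different images, and by a constant otherwise. If after this $I$ is not crossed, use one of its components to cross it forth and back. The sizes of these changes tend to $0$, because $\beta$ is uniformly continuous and $\cI_0$ is null. So the result is continuous, and it is a straight loop crossing all of $\cI_0$.

It remains to approximate a straight path $\beta$ in $Y$ by regular ones, keeping its ends and its crossings. Suppose that an open interval $O\subseteq(0,1)$ meets no crossing. Then $\beta(O)\subseteq E$. Pick $s\in O$. There are arbitrarily small straight loops at $\beta(s)$ with a crossing: go along a small arc to an end of a small nearby member of $\cI_0$, cross it, and return the same way. Insert such a loop at $s$, reparametrising $\beta$ only on a short subinterval of $O$. Do this successively for all $O$ in a countable base, with summably small changes. A crossing is never altered once it exists. A parameter that never belongs to a crossing is mapped into $E$ at each stage, and hence in the limit. So the limit path is regular.
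\end{proof}

For $k\ge1$ let $\tau_k$ be the regular loop at $p$ which follows $\sigma_k$, crosses $J_{k,0},\dots,J_{k,k}$, and returns the same way. The diameters of these loops tend to $0$.

Fix $\lambda>1$ with $\log\lambda<\alpha$. We assign positive weights $w(I)$ to the members of $\cI$. The weight $w(\beta)$ of a path is the sum of the weights of the intervals it crosses, counted with multiplicity. Each $I\in\cI_0$ is crossed finitely many times by all the $\sigma_k$ together. So we can choose the weights on $\cI_0$ with $\sum_{k\ge0}w(\sigma_k)\le1$. Put $w(J_{k,i})=2^{-i}$ for $k\le\kappa$, and for $k,i\ge1$ define
\begin{equation}\label{eq:arms}
w(J_{k+\kappa,0})=\frac{w(\sigma_k)+w(J_{k,0})}{\lambda},\qquad w(J_{k+\kappa,i})=\frac{w(J_{k,i})}{\lambda}.
\end{equation}
The sums $s_k=\sum_iw(J_{k,i})$ satisfy $\lambda s_{k+\kappa}=s_k+w(\sigma_k)$, so they tend to $0$. Hence $w(\tau_k)\le2w(\sigma_k)+2s_k\to0$.

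Call a member of $\cI$ \emph{ordinary} if it lies in $Y\cup B_1$. List the ordinary intervals as $I_1,I_2,\dots$, with $I_1=J_{1,0}$. Choose $k_1<k_2<\cdots$ so that
\begin{equation}\label{eq:ordinary}
w(\tau_{k_j})+w(\tau_{k_j+1})+w(\tau_{k_j+2})\le(\lambda-1)w(I_j).
\end{equation}
We define $f\colon X\to X$ by the following rules.
\begin{itemize}
\item On $E'=(Y\cup B_1)\setminus\bigcup_jI_j$ we put $f=p$.
\item On $\overline{I_j}$ the map $f$ runs through the loops $\tau_{k_j}$, $\tau_{k_j+1}$, $\tau_{k_j+2}$, followed by $\sigma_0$ if $j=1$. The loops take equal times.
\item For $k\ge1$, on $\overline{J_{k+\kappa,0}}$ the map $f$ follows $\sigma_k$ and then crosses $J_{k,0}$. For $i\ge1$ it maps $J_{k+\kappa,i}$ affinely onto $J_{k,i}$, with $f(b_{k+\kappa,i})=b_{k,i}$. Finally, $f(q_{k+\kappa})=q_k$.
\end{itemize}
The set $E'$ is closed. The components of its complement are the $I_j$ and the sets $B_k\setminus Y$ with $k\ge2$. The map $f$ is continuous on the closure of each component, and the images of these closures converge to $p$. Therefore $f$ is continuous.

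Let $\Gamma$ be the directed graph with vertex set $\cI$ and with one edge $I\to J$ for each crossing of $J$ by the regular path $f|_{\overline I}$.

\begin{claim}\label{cl:graph}
The graph $\Gamma$ is strongly connected and aperiodic.
\end{claim}
\begin{proof}[Proof of Claim \ref{cl:graph}]
We have edges $J_{k+\kappa,i}\to J_{k,i}$, so every vertex leads to an ordinary one. Each $I_j$ has an edge to some $J_{k,0}$ with $k\equiv1\pmod\kappa$, so it leads to $I_1$. From $I_1$ there are edges to all members of $\cI_0$. Given $J_{k,i}$, choose $I_j\in\cI_0$ with $k_j\ge\max\{k,i\}$. It has an edge to some $J_{k',i}$ with $k'\ge k$ and $k'\equiv k\pmod\kappa$, so it leads to $J_{k,i}$. Finally, there are paths of lengths $1$ and $2$ from $I_j$ to $J_{k_j,0}$, the second one through $J_{k_j+\kappa,0}$. This gives aperiodicity.
\end{proof}

\begin{step}
Adjustment of the entropy.
\end{step}

Let $c_n$ be the number of closed paths of length $n$ at $I_1$ in $\Gamma$. We use \eqref{eq:arms}, \eqref{eq:ordinary} and $w(\sigma_0)\le1=w(I_1)$ to see that $w(f|_{\overline I})\le\lambda w(I)$ for all $I\in\cI$. Iterating this inequality gives $c_n\le\lambda^n$.

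For each $I\in\cI_0$ select one crossing of $I$ by the loop $\sigma_0$. Given integers $m_I\ge0$, replace that crossing by $2m_I+1$ consecutive crossings in alternating directions. As $\cI_0$ is null, $\sigma_0$ remains a regular loop. So $f$ remains continuous and Claim \ref{cl:graph} remains true. The only effect on $\Gamma$ is to add $2m_I$ edges from $I_1$ to $I$.

\begin{claim}\label{cl:tune}
The numbers $m_I$ can be chosen so that for the new graph $\limsup_n\frac1n\log c_n=\alpha$.
\end{claim}
\begin{proof}[Proof of Claim \ref{cl:tune}]
Let $\alpha<\infty$ and $z=e^{-\alpha}<1/\lambda$. Let $\Theta(t)$ be the generating function, by length, of the paths of first return to $I_1$. Then
\[
\sum_{n\ge0}c_nt^n=\sum_{j\ge0}\Theta(t)^j.
\]
For the old graph the left side is finite at $z$, so $\Theta(z)<1$. Let $\theta_I>0$ be the contribution to $\Theta(z)$ of the paths that begin with the selected edge $I_1\to I$. These infinitely many numbers are summable, so they tend to $0$. Choosing the $m_I$ greedily, one after another, we get $\sum_I2m_I\theta_I=1-\Theta(z)$. A path of first return uses exactly one edge leaving $I_1$. Hence for the new graph $\Theta(z)=1$, and the radius of convergence of $\sum_nc_nt^n$ is exactly $z$.

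If $\alpha=\infty$, list $\cI_0$ as $I^{(1)},I^{(2)},\dots$. For each $k$ choose a closed path at $I_1$ that begins with an edge to $I^{(k)}$, and let $l_k$ be its length. Take $m_{I^{(k)}}\ge e^{kl_k}$. Then $c_{jl_k}\ge e^{kjl_k}$ for all $j$ and $k$.
\end{proof}

From now on $f$ and $\Gamma$ denote the modified map and graph.

\begin{claim}\label{cl:final}
The map $f$ is pure mixing, has dense periodic points, and satisfies $h(f)=\alpha$.
\end{claim}
\begin{proof}[Proof of Claim \ref{cl:final}]
A path of length $n$ from $I$ to $J$ in $\Gamma$ determines an open subinterval of $I$, its \emph{cylinder}, which $f^n$ maps affinely onto $J$. By regularity, the cylinders of paths of length $n$ have dense union in $X$. So the set $\Omega$ of points whose orbits stay in $\bigcup\cI$ is a dense $G_\delta$. Every point outside $\Omega$ is eventually mapped to the fixed point $p$. An infinite path in $\Gamma$ leaves ordinary vertices infinitely often, and each time its cylinder shrinks by a factor of at least $3$. Hence the cylinders containing a point $x\in\Omega$ shrink to $x$.

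It follows that each nonempty open set $U$ contains a cylinder. So some image of $U$ contains a member of $\cI$. By Claim \ref{cl:graph}, each $J\in\cI$ lies in $f^n(U)$ for all large $n$. Thus $f$ is mixing, and its periodic points are dense by Theorem \ref{thm:DSS}. The set $Q=\{q_k:k\ge1\}$ satisfies $f^{-1}(Q)\subseteq Q$. So no $f^n(I_1)$ meets $Q$, and $f$ is not exact.

Every ergodic measure other than the point mass at $p$ is carried by $\Omega$. The itinerary map from $\Omega$ to the space of infinite paths in $\Gamma$ is continuous and injective, and it carries $f$ to the shift. Theorem \ref{thm:Gurevich} and Claim \ref{cl:tune} give $h(f)\le\alpha$.

Conversely, any $c$ distinct closed paths of length $n$ at $I_1$ give $c$ disjoint cylinders in $I_1$. Taking every second one, we get at least $c/2$ disjoint compact intervals, each mapped by $f^n$ onto $\overline{I_1}$. So $h(f)\ge\frac1n\log(c_n/2)$ for all $n$, and therefore $h(f)\ge\alpha$.
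\end{proof}

All cases have now been treated, and the theorem is proved.
\end{proof}

Every Peano continuum has an exact map \cite[Theorem 12]{KV}. Its entropy, however, cannot always be prescribed.

\begin{proposition}\label{prop:exact}
Let $X$ be a closed disc $\Delta$ with an arc attached to it by one end. Every exact map of $X$ has infinite entropy.
\end{proposition}
\begin{proof}
Let $f$ be exact, and let $J$ be a subarc of the attached arc containing neither of its ends. Take $n$ with $f^n(J)=f^n(\Delta)=X$. The set $X\setminus J$ has two components $O_1$ and $O_2$. The sets $\Delta\cap f^{-n}(O_1)$ and $\Delta\cap f^{-n}(O_2)$ are nonempty and open in $\Delta$. So for each $k$ they can be joined by $k$ disjoint segments $M_1,\dots,M_k\subseteq\Delta$. By connectedness, $f^n(M_i)\supseteq J$. The compact sets $J\cap f^{-n}(M_i)$ are disjoint, and $f^{2n}$ maps each of them over $J$. Hence $h(f)\ge\log(k)/(2n)$ for every $k$.
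\end{proof}

On this space the order found on the interval is reversed: pure mixing maps attain every positive entropy, while exact maps attain only $\infty$.

\end{document}
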